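\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem*{mainstar}{Theorem A*}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newcommand{\hb}{\partial^h}\newcommand{\vb}{\partial^v}
\newcommand{\Cob}{\mathrm{Cob}}\newcommand{\BDiff}{\mathrm{BDiff}}
\newcommand{\BO}{\mathrm{BO}}\newcommand{\MT}{\mathbf{MT}}
\newcommand{\N}{\mathcal N}\newcommand{\F}{\mathcal F}\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator*{\colim}{colim}

\title{\Large\bfseries\scshape stable moduli spaces of manifold triads from dimension five on}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Lobo Fernandes computed the homology of moduli spaces of $(2n+1)$-dimensional triads $(N,\hb N,\vb N)$, stabilized by $S^n\times D^{n+1}$, when $n\geq3$ and $(N,\hb N)$ is $1$-connected. We prove this theorem for all $n\geq2$, with arbitrary fundamental groups and tangential structures, by a new and shorter argument. We also show that $1$-connectivity cannot be dropped for any $n\geq 2$, and that the underlying theorem on nullbordisms is false in dimension $3$.
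\end{abstract}

\section{Introduction and statement of results.}

A \emph{triad} is a compact smooth manifold $N$ whose boundary is the union of codimension $0$ submanifolds $\hb N$ and $\vb N$, which meet in their common boundary $\partial^{hv}N$. Let $\BDiff_{\vb}(N)$ be the classifying space of the group of diffeomorphisms fixing $\vb N$. Suppose that $\dim N=2n+1$ and $\partial^{hv}N\neq\emptyset$, and let $V_g$ be the boundary connected sum of $g$ copies of $S^n\times D^{n+1}$. We study the homotopy colimit $\BDiff_{\vb}(N_\infty)$ of the spaces $\BDiff_{\vb}(N\natural V_g)$.

\subsubsection*{Earlier work.}
Galatius and Randal-Williams \cite{GRWII} solved the corresponding problem in every positive even dimension. For triads, Botvinnik and Perlmutter \cite{BP} treated the disc for $n\geq4$, and Lobo Fernandes \cite{LF} found the general statement, which we recall.

A map of pairs $(X,X')\to(Y,Y')$ is \emph{strongly $k$-connected} if $X'\to Y'$ is $k$-connected and $X\cup_{X'}Y'\to Y$ is $(k+1)$-connected. A \emph{Moore--Postnikov $n$-factorization} consists of a strongly $n$-connected map followed by a map $(Y,Y')\to(Z,Z')$ such that $Y'\to Z'$ has $(n-1)$-truncated and $Y\to Z$ has $n$-truncated homotopy fibers. Factor the tangent classifier of $(N,\hb N)$ in this way, with second map
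\[\Theta_N=(\theta,\theta^\partial):(B,B^\partial)\to(\BO(2n+1),\BO(2n)).\]
Let $\MT\Theta_N$ be the cofiber of $\Sigma^{-1}\MT\theta^\partial\to\MT\theta$. Let $G_N$ be the monoid of self-equivalences of $(B,B^\partial)$ over $(\BO(2n+1),\BO(2n))$ and under $(\vb N,\partial^{hv}N)$. There is a Pontrjagin--Thom map
\begin{equation}\label{PT}
\BDiff_{\vb}(N_\infty)\longrightarrow(\Omega^\infty\MT\Theta_N)_{hG_N}.
\end{equation}
By \cite[Thm.\ A]{LF} it is acyclic onto a path component if $n\geq3$, $N$ is connected and $(N,\hb N)$ is $1$-connected. Lobo Fernandes and Nadig \cite{LFN} added a stable range for $2$-connected pairs, again for $n\geq3$. The introduction of \cite{LF} leaves two questions open: whether the results hold in dimensions $3$ and $5$, and whether $1$-connectivity is necessary.

\subsubsection*{The main theorem.}

\begin{main}\label{A}
Let $n\geq2$, and let $N$ be a connected $(2n+1)$-dimensional triad such that $(N,\hb N)$ is $1$-connected and $\partial^{hv}N\neq\emptyset$. Then \eqref{PT} is acyclic onto the path component that it hits.
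\end{main}

The new case is dimension $5$, where no condition is imposed on $\pi_1N$ or on $\vb N$. Theorem A* in Section \ref{tang} allows arbitrary tangential structures.

\subsubsection*{Stable moduli spaces of nullbordisms.}
For any map $\Theta:(B,B^\partial)\to(\BO(2n+1),\BO(2n))$, let $\Cob$ be the cobordism category of $\Theta$-manifolds with boundary. Genauer \cite{Gen} proved that $B\Cob\simeq\Omega^{\infty-1}\MT\Theta$. Let $\N_n(P)\subset\Cob(\emptyset,P)$ consist of those $W$ for which $(W,\hb W)\to(B,B^\partial)$ is strongly $n$-connected. Let $P=P_0\leadsto P_1\leadsto\cdots$ be standard stabilizations by $V_1$ at a fixed component of $\partial P$ (Section \ref{std}).

\begin{main}\label{B}
Let $n\geq2$, let $B^\partial$ be path-connected and let $(B,B^\partial)$ be $1$-connected. If $\partial P\neq\emptyset$ and $\N_n(P)\neq\emptyset$, then the canonical map
\[\operatorname*{hocolim}_g\N_n(P_g)\longrightarrow\operatorname*{hocolim}_g\Omega_{[\emptyset,P_g]}B\Cob\simeq\Omega^\infty\MT\Theta\]
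is acyclic.
\end{main}

For $n\geq3$ this is \cite[Thm.\ B]{LF}. On path components, it says that bordism classifies the elements of $\N_n(P)$ up to stable diffeomorphism.

\subsubsection*{On the assumptions.}

\begin{main}\label{C}
\begin{enumerate}
\item[(i)] Let $n\geq2$, let $\Sigma$ be the closed oriented surface of genus $2$, and let $N=\Sigma\times D^{2n-1}$ with $\hb N$ a disc. Then \eqref{PT} is not a rational homology equivalence onto the component that it hits.
\item[(ii)] For every $n\geq2$, the stable diffeomorphism classification \cite[Cor.\ C]{LF} fails without the $1$-connectivity assumption, even for connected horizontal boundaries.
\item[(iii)] Theorem \ref{B} is false for $n=1$.
\end{enumerate}
\end{main}

Thus Theorem \ref{B} holds, among $n\geq 1$, exactly for $n\geq2$. We do not decide whether Theorem \ref{A} itself holds for $n=1$: the manifolds used in (iii) do not satisfy its hypothesis.

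\subsubsection*{Structure of the paper.}
The proof treats all $n\geq2$ at once and does not use the theorems of \cite{LF}. Sections \ref{res} and \ref{stab} show that gluing on a handle of index at least $n$ does not change the stable homology. The strategy of resolving by parallel and meridional handles, and the use of mirrors and tubes, come from \cite{GRWII} and were adapted to triads in \cite{LF}. The new difficulty in dimension $5$ is that the relevant half-discs have codimension $2$, so that the fundamental group of their complement has to be controlled.

Section \ref{gc} proves Theorem \ref{B}. In place of surgery on morphisms, it uses a homotopy colimit over surgeries, modelled on that of Madsen and Weiss \cite{MW} but indexed by a contractible poset. As a result, we never need to realize the connectivity of a cobordism by a handle decomposition, a step for which \cite{LF} needs $n\geq3$. Section \ref{tang} deduces Theorem \ref{A}, and Section \ref{ex} proves Theorem \ref{C}.

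\section{Handles and connectivity.}

Until the end of Section \ref{gc} we fix $n\geq2$, $d=2n+1$, and $\Theta$ and $P$ as in Theorem \ref{B}. All colimits, pushouts, pullbacks and fibers are homotopical.

\subsection{Cobordisms and handles.}
The objects of $\Cob$ are compact $2n$-dimensional $\Theta$-manifolds with boundary. Its morphisms are $d$-dimensional $\Theta$-triads whose vertical boundary consists of the source and the target. We regard it as an $\infty$-category. It is symmetric monoidal under $\sqcup$, and every object has a dual. Cobordisms with disjoint supports commute coherently, and a cobordism diffeomorphic to a cylinder is an isomorphism. Put $\N(Q)=\Cob(\emptyset,Q)$.

Let $D^m_+$ be the half-disc. For $0\leq j\leq2n$ there are two types of \emph{handle of index $j$} on an object $Q$.
\begin{itemize}
\item Type $R_j$ is $D^j\times D_+^{d-j}$. Its attaching set is a sphere $S^{j-1}\subset\partial Q$, and its core is a disc $D^j$ in the horizontal boundary. It changes $Q$ by attaching a $j$-handle.
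\item Type $L_j$ is $D_+^{j+1}\times D^{2n-j}$. Its attaching set is a neat disc $D^j\subset Q$, and its core is a half-disc $D^{j+1}_+$ with flat face in the horizontal boundary. It changes $Q$ by removing a neighborhood of $D^j$.
\end{itemize}
These are the right $j$-handles and the left $(j+1)$-handles of \cite{BNR}. We regard cores as pairs, and use the word handle also for the resulting cobordism. Ordinary handles are always called \emph{interior}.

We use the following facts \cite{BNR}. The reverse of $R_j$ is $L_{2n-j}$, and conversely; the attaching set of the reverse is the \emph{belt}. Handles of the same type and of consecutive indices cancel if the belt of the first meets the attaching set of the second transversely in one point. Every cobordism is a composite of handles and interior handles. Finally, an interior $j$-handle with $1\leq j\leq2n$ is a composite of an $L_{j-1}$ and an $R_j$, provided its attaching sphere meets a component with non-empty boundary.

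\begin{lemma}\label{structures}
Let $j\leq n$, and let $a\subset Q$ be an attaching set of index $j$.
\begin{enumerate}
\item[(a)] Every extension of $a\to(B,B^\partial)$ over the core comes from a $\Theta$-structure on a handle attached along some framing of $a$.
\item[(b)] In type $L_j$, two $\Theta$-structures on the handle are homotopic relative to the attaching region if their underlying maps are.
\end{enumerate}
\end{lemma}
\begin{proof}
In type $R_j$, we must extend the monomorphism $TD^j|_a\to(\theta^\partial)^*\gamma_{2n}$ over $D^j$, after which its complement frames $a$. The obstruction lies in $\pi_{j-1}(O(2n)/O(2n-j))=0$. In type $L_j$, the obstructions to existence and uniqueness lie in $\pi_j$ and $\pi_{j+1}$ of $O(d)/O(d-1)=S^{2n}$. These vanish because $n+1<2n$.
\end{proof}

\subsection{Standard structures.}\label{std}
Let $j\leq n$. Doubling a handle of index $j$ along its attaching region gives $S^j\times D^{d-j}_+$ or $D^{j+1}\times D^{2n-j}$. These embed in $\R^d_+$ as neighborhoods of a round sphere in the boundary and of a round hemisphere, respectively. A $\Theta$-structure on either is \emph{standard} if it is homotopic to one that extends over $\R^d_+$.

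A handle is a contractible pair, so its $\Theta$-structure extends to a standard one on the double. The second half of the double is a cobordism into $Q$, which we call the \emph{mirror} of the handle at $Q$. In the same way, a handle of index $n$ has a mirror at its outgoing end.

The manifold $V_1$ contains the sphere $E=S^n\times\{*\}$ in its boundary and the neat disc $F=\{*\}\times D^{n+1}$, which meet in one point. A \emph{standard stabilization} is a cobordism $H=(Q\times[0,1])\natural V_1$, with the sum taken in the horizontal boundary, whose structure is standard on the product neighborhoods of $E$ and $F$. This is the notion used in \cite{LF}.

\begin{lemma}\label{unique}
Fix $Q$ and a component of $\partial Q$. There is a standard stabilization at this component with source $Q$, whose structure is pulled back along a bundle map $TH\to T(Q\times[0,1])$ covering the collapse map. Any two standard stabilizations at this component with source $Q$ differ by an isomorphism of their targets. The same holds with source and target exchanged.
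\end{lemma}
\begin{proof}
As a pair, $H$ deformation retracts onto the union of $Q$, $E$, $F$ and an arc from $\partial Q$ to $E\cap F$. So a structure on $H$ relative to $Q$ amounts to structures near $E$ and $F$ with given value at $E\cap F$. The embeddings in $\R^d_+$ provide such structures, naturally in the given value. Hence restriction from standard structures near $E$ (or $F$) to the point $E\cap F$ has a section that meets every path component, and so its fibers are connected. It remains to identify the underlying cobordisms. Slide one copy of $V_1$ to the other, and if necessary reflect the factor $S^n$, which preserves standard structures.
\end{proof}

\subsection{Good nullbordisms.}
For $0\leq k\leq n$, call $W$ \emph{$k$-good} if $(W,\hb W)\to(B,B^\partial)$ is strongly $k$-connected and, when $k\geq1$, the pair $(W,\hb W)$ is $1$-connected. Every $W$ is $(-1)$-good. Let $\N_k(Q)\subset\N(Q)$ be the $k$-good part. For $k\geq2$ the second condition is automatic, because the structure maps are then $\pi_1$-isomorphisms. So the notation agrees with that of the introduction. Goodness makes sense for any pair over $(B,B^\partial)$, and it passes to retracts. We write $W\cup B^\partial$ for $W\cup_{\hb W}B^\partial$.

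\begin{lemma}\label{good}
Let $0\leq k\leq n$.
\begin{enumerate}
\item[(a)] Gluing on a handle of index at least $k$ preserves $k$-goodness. Gluing on a handle of index greater than $n$, or an interior $d$-handle, both preserves and reflects it.
\item[(b)] If $W$ is $k$-good, then $\hb W\to W\times_BB^\partial$ is $k$-connected. Hence a map from a core of index at most $k$ to $(B,B^\partial)$, with a given lift to $W$ on the attaching set, lifts to $W$ up to relative homotopy.
\item[(c)] If $W$ is compact and $(k-1)$-good, and $\hb W\neq\emptyset$, then attaching finitely many cores of index $k$ over $(B,B^\partial)$ makes it $k$-good.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Type $R_j$ attaches a $j$-cell to $\hb W$ and to $W$, and does not change $W\cup B^\partial$. Type $L_j$ attaches a $j$-cell to $\hb W$ and a $(j+1)$-cell to $W\cup B^\partial$, and does not change $W$. The claims follow, using $n+1\geq3$.

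(b) For $k\geq1$, apply the Blakers--Massey theorem to a $(k+1)$-cocartesian square whose initial maps are $k$- and $1$-connected. For $k=0$, note that every component of $W$ meets $\hb W$ and that $\pi_0(W\times_BB^\partial)=\pi_0W$. The lifting problem of type $R_j$ is an element of $\pi_j(B^\partial,\hb W)$, and that of type $L_j$ is an element of $\pi_j(W\times_BB^\partial,\hb W)$.

(c) For $k=0$, use one core of type $L_0$ for each component that misses $\hb W$. Let $k\geq1$. We use the following consequence of Whitehead's cell trading lemma (see \cite{Wall}). Suppose that $X\to Y$ is an $(m-1)$-connected map under $A$, that $X$ is finite relative to $A$, and that $Y$ receives an $m$-connected map from some finite complex relative to $A$. Then attaching finitely many $m$-cells to $X$ makes the map $m$-connected.

Since $\N_n(P)\neq\emptyset$, this applies to $\hb W\to B^\partial$ with $A=\emptyset$ and $m=k$, and gives the cores of type $R_k$. It also applies to $W\cup B^\partial\to B$ with $A=B^\partial$ and $m=k+1$. We must see that cores of type $L_k$ suffice here.

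Put $T=W\times_BB^\partial$. By (b), attaching a possibly infinite set of $k$-cells makes $\hb W\to T$ a $k$-connected map. These cells are cores of type $L_k$, and they make $W\cup B^\partial\to W\cup_TB^\partial$ a $(k+1)$-connected map. The map $W\cup_TB^\partial\to B$ is also $(k+1)$-connected, because its fibers are joins of a $(k-2)$-connected space and a connected space. The finitely many $(k+1)$-cells found above therefore lift to a finite union of these cores, which then suffices. Finally, if $k=1$, finitely many further cores of type $L_1$ make $(W,\hb W)$ $1$-connected. They can be mapped to $(B,B^\partial)$ because that pair is $1$-connected.
\end{proof}

\subsection{Abelian homology equivalences.}
An \emph{ab-equivalence} is a map that induces isomorphisms on homology with all abelian local coefficient systems on its target. Colimits of ab-equivalences are ab-equivalences. A homology equivalence identifies the abelian systems on its source and target, so ab-equivalences satisfy $2$-out-of-$3$ and $2$-out-of-$6$. A functor to spaces \emph{inverts} a morphism if it sends it to an ab-equivalence. The next lemma is a form of the group completion argument; compare \cite[App.\ A]{GRWII}.

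\begin{lemma}\label{ab}
\begin{enumerate}
\item[(a)] Let $f_g:X_g\to X'_g$ be a map of sequences with structure maps $s_g,s'_g$. Suppose that there are maps $u_g,v_g:X_g'\to X_{g+1}$ with $s_g\simeq u_gf_g$ and $s'_g\simeq f_{g+1}v_g$. Then the map of colimits is an ab-equivalence.
\item[(b)] If $X$ inverts all morphisms of a weakly contractible $\infty$-category, then each $X(c)\to\colim X$ is an ab-equivalence.
\item[(c)] If $X$ and $X'$ invert all morphisms of an $\infty$-category $\mathcal C$, and $X\to X'$ is an equivalence on colimits, then each $X(c)\to X'(c)$ is an ab-equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map of colimits is clearly a homology equivalence. So we may assume that all spaces are connected, and pass to the covers associated with the common first homology group $A$ of the colimits. Lifts of homotopic maps agree up to homotopy and deck transformations. Thus $s_g'\simeq f_{g+1}v_g$ gives surjectivity on the homology of the covers. The map $u_{g+1}s'_g\simeq u_{g+1}f_{g+1}v_g\simeq s_{g+1}v_g$ is compatible with the homomorphisms to $A$, so it lifts to the covers. Its composite with $f_g$ is $s_{g+1}s_g$, which gives injectivity.

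(b) For an abelian system $\mathcal L$ on $\colim X$, the functor $C_*(X(-);\mathcal L)$ sends all morphisms to equivalences. It is therefore constant.

(c) The fiber of $\colim X\to B\mathcal C$ over $c$ is the colimit of $X$ over the weakly contractible category $\mathcal C\times_{B\mathcal C}\{c\}$, and likewise for $X'$. Apply (b).
\end{proof}

\section{Resolutions.}\label{res}

Let $U_i:Q_i\leadsto Q$, for $i\in I$, be cobordisms with disjoint supports, each of which is a collar on $Q$ together with a tubular neighborhood of a \emph{core}. For a finite set $S\subset I$, they combine to $U_S:Q_S\leadsto Q$. For $W\in\N(Q)$, a \emph{vertex named $i$} consists of the following data, all relative to $Q$ and cylindrical near $Q$:
\begin{itemize}
\item an embedding of the core of $U_i$ in $(W,\hb W)$, as a pair;
\item a normal framing;
\item a homotopy from the induced $\Theta$-structure to that of $U_i$.
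\end{itemize}
By isotopy extension and the uniqueness of tubular neighborhoods, the fiber of $\N(Q_S)\to\N(Q)$ over $W$ is the space of tuples of vertices named by $S$ with disjoint cores (compare \cite[\S4]{GRWII}).

Suppose that we have unions of components $\F(S)\subset\N(Q_S)$ that are preserved by gluing on the $U_i$. Let $K(W)$ be the discrete simplicial complex of those tuples whose complement lies in $\F(S)$.

\begin{lemma}\label{complex}
If $K(W)$ and the links of all its simplices are contractible, then so is the fiber of $\colim_{S\neq\emptyset}\F(S)\to\F(\emptyset)$ over $W$. The same holds after stabilization, with $K(W)$ replaced by its union over the stabilizations of $W$.
\end{lemma}
\begin{proof}
We follow the proof of \cite[Thm.\ 5.6]{GRWI}. The fiber is $|K^{\rm top}|$, where $K^{\rm top}$ is $K(W)$ with the natural topology on its sets of simplices. Let $D_{p,q}$ be the space of pairs of a $p$-simplex $\sigma$ of $K^{\rm top}$ and a $q$-simplex $\tau$ of its link, with $\tau$ taken discretely. For fixed $\tau$, this is an open condition on $\sigma$. By \cite[Cor.\ 2.9]{GRWI}, if $Y_\bullet$ is a semi-simplicial set, $Z$ is Hausdorff, and $X_\bullet\subset Y_\bullet\times Z$ is degreewise open with contractible fibers over $Z$, then $|X_\bullet|\to Z$ is a weak equivalence. Hence $|D|\to|K^{\rm top}|$ is a weak equivalence. Moving along the join $\sigma*\tau$ deforms it to a map that factors through $|K(W)|\simeq*$.
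\end{proof}

Say that a functor $X$ has \emph{descent} for $(U_i)$ if $\colim_{S\neq\emptyset}X(Q_S)\to X(Q)$ is an equivalence. A cobordism $M$ supported away from the $U_i$ induces cobordisms $M_S$ starting at $Q_S$. We will repeatedly use the following principle.
\begin{quote}
$(*)$\quad If $X$ has descent at both ends of $M$, and inverts $M_S$ for all $S\neq\emptyset$, then it inverts $M$.
\end{quote}

\begin{prop}\label{low}
Let $j\leq k\leq n$ and $j<n$. If $U_1,U_2,\dots$ are reverses of handles of index $j$ with disjoint supports, then $\N_k$ has descent for them.
\end{prop}
\begin{proof}
Let $W$ be $k$-good. By Lemma \ref{good}(b), the core of any $U_i$ lifts to $W$, and the homotopy to the given structure lifts to bundle maps. By the Smale--Hirsch theorem, applied first in $\hb W$ and then in $W$, we may take the lift to be a framed immersion. The core has dimension at most $n$, and its part in $\hb W$ has dimension less than $n$. So a small perturbation is an embedding that misses any finitely many given cores. All complements are $k$-good by Lemma \ref{good}(a). Thus any finite subcomplex of $K(W)$, or of a link, is coned off by a vertex with an unused name.
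\end{proof}

From now on we put
\[F_k(Q)=\colim_g\N_k(P_g\sqcup Q).\]
This is functorial for composites of handles of index at least $k$, and $F_{-1}$ is a functor on all of $\Cob$.

\begin{prop}\label{cancel}
\begin{enumerate}
\item[(a)] If $F_n$ inverts all handles of index $n$, then it inverts all handles of larger index.
\item[(b)] Let $0\leq k<n$, and let $X$ be a colimit of functors $F_k(-\sqcup A)$ along composites of handles of index at least $k$ on the objects $A$. If $X$ inverts all handles of index $k+1$, then it inverts all handles of index $k$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) We use induction on the index $m>n$. Let $M$ be a handle of index $m$ on $Q$, with attaching set $a$. Choose distinct points $x_1,x_2,\ldots\in a\cap\partial Q$. At these points choose disjoint normal half-discs to $a$ in $Q$ (type $R$), or normal discs in $\partial Q$ (type $L$), whose rims lie outside the support of $M$.

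Push the $i$-th of these into the cylinder $Q\times[-1,0]$, keeping its rim fixed. It becomes the core of a handle of index $2n-m<n$ on $Q\times\{0\}$. This writes the cylinder as $U_i\circ C_i$. Here $U_i$ is the reverse of that handle and is supported near the rim. The cobordism $C_i$ is a handle of the type of $M$ and of index $m-1$, whose belt meets $a$ only in $x_i$. For $i\in S$, the composite $M_S\circ(C_i)_{S\setminus i}$ is therefore a cylinder. So $M_S$ is inverted by induction, and we conclude by Proposition \ref{low} and $(*)$.

(b) Let $M$ be a handle of index $k$ with attaching set $a$. Let $U_i$ be mirrors at $Q$ of disjoint parallel copies of $M$. The functor $X$ has descent for them by Proposition \ref{low}. In $Q_S$, the set $a$ bounds a parallel copy of the core of some $U_i$. Together with the core of $M$, this gives a sphere or neat disc $b$ in the target of $M_S$ that meets the belt once. It is parallel to the doubled core, so it is nullhomotopic in $(B,B^\partial)$. By Lemma \ref{structures}(a), there is a handle of index $k+1$ attached along $b$, and it cancels $M_S$. Apply $(*)$.
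\end{proof}

\section{Stable stability.}\label{stab}

\begin{teo}\label{stability}
The functor $F_n$ inverts all handles of index at least $n$.
\end{teo}

\subsection{Descent in the middle dimension.}
Consider the reverse of a handle of index $n$. Write the handle as the product of its core with $\R^n$, and also with $[0,\infty)$ in type $R$. Let $\Omega\subset\R^n$ be open and connected. Let $U_1,U_2,\dots$ be the parallel subhandles over disjoint closed discs in $\Omega$.

\begin{prop}\label{middle}
The functor $F_n$ has descent for $(U_i)$.
\end{prop}

Let $W$ be $n$-good, and let $K$ be the union of the complexes of its stabilizations. A link in $K$ is a complex of the same kind, formed in the complement. By Lemma \ref{complex}, it therefore suffices to show that $K$ is contractible. We stabilize $W$ whenever needed, without changing the notation. A copy of $V_1$ is \emph{fresh} if it was added after all previous choices.

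The cores are $n$-discs in $\hb W$ (type $R$) or $(n+1)$-dimensional half-discs in $W$ (type $L$). They have codimension $n\geq2$, so finitely many of them do not separate $\hb W$. We also allow \emph{immersed} vertices, which exist with every name by the proof of Proposition \ref{low}. A generic finite family of these has no triple points. Its double locus consists of points in type $R$, and of circles and neat arcs in type $L$. We use three operations.

\smallskip\noindent\emph{Push-offs.} Push a vertex off itself along its framing. Then, in a thin collar of $Q$, move its attaching set to any unused position, along a path in $\Omega$ that avoids the used ones. Given a finite family of cores, the result can be made disjoint from the original vertex and from all members of the family that the original vertex misses.

\smallskip\noindent\emph{Tubes.} In type $R$, the connected sum of a core with a standard sphere in $\hb W$ is again the core of an immersed vertex. Indeed, the $\Theta$-structure on the handle, the tube and a neighborhood of the sphere is pulled back, up to homotopy, along an embedding of this union into the handle under which the sphere is small and round. The image of the new core is isotopic to the old one. In type $L$ more is true. By Lemma \ref{structures}(b), every immersed half-disc with the correct attaching set and the correct relative homotopy class in $(B,B^\partial)$ underlies an immersed vertex.

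\smallskip\noindent\emph{Duals.} A \emph{dual} of a core is a map that meets it transversely in one point and is of the following form. In type $L$ it is a map $S^n\to\hb W$ that is nullhomotopic in $B^\partial$. In type $R$ it is a map $(D^{n+1},S^n)\to(W,\hb W)$ that is nullhomotopic in $(B,B^\partial)$. Tube a core along an arc in $\hb W$ to $F$ (type $L$) or to $E$ (type $R$) in a fresh $V_1$. The other one of $E$ and $F$ is then a dual, and it misses all earlier choices.

\begin{lemma}\label{duals}
Suppose that disjoint embedded cores in an $n$-good $W$ have duals, each of which misses the other cores. Then their complement $W'$ is $n$-good.
\end{lemma}
\begin{proof}
The pair $W$ is obtained from $W'$ by attaching the cocores. Each dual is the union of a cocore and a map of the same shape into $W'$. These maps define a retraction $W\to W'$ of pairs. Since the duals are nullhomotopic, it commutes with the maps to $(B,B^\partial)$ up to homotopy relative to $W'$.
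\end{proof}

\begin{lemma}[Disjunction]\label{disj}
Consider a generic finite family of immersed vertices with distinct names, divided into \emph{old} and \emph{new} ones. Suppose that each new core has a dual missing all other cores, and that each old core has a dual missing the other old cores. Then, after stabilization, the new vertices can be replaced by embedded and pairwise disjoint ones. Their names and duals are kept, and no intersections with old cores are created.
\end{lemma}
\begin{proof}
All the modifications below are made away from the duals and the old cores.

In type $R$, let $p$ be a double point of the new cores. Tube the first sheet, near $p$, to the sphere $E$ of a fresh $V_1$. Then remove $p$ by tubing the second sheet to $\partial F$, along an arc in the first sheet from $p$ to $E\cap F$. This is the Norman trick, and it creates no intersections. Repeat it for every such $p$.

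Now consider type $L$. Let $Y$ be the complement of all cores, and put $\hb Y=Y\cap\hb W$.

\smallskip\noindent\emph{Step 1: $(Y,\hb Y)$ is $1$-connected.}
The cores have codimension $n\geq2$. They and their flat faces stay connected when the double points are removed. So $\pi_1\hb Y\to\pi_1\hb W$ and $\pi_1Y\to\pi_1W$ are onto, with kernels normally generated by one meridian for each core. (The kernels are trivial if $n\geq3$.) The dual of a new core contracts its meridian in $\hb Y$. The dual of an old core writes its meridian as a product of conjugates of meridians of new cores. Both maps are therefore isomorphisms, and the claim follows from the $1$-connectivity of $(W,\hb W)$. This argument uses only the duals, so it applies again after each of the moves below.

\smallskip\noindent\emph{Step 2: turning circles into arcs.}
This is the piping move of the $\pi$--$\pi$ theorem; compare \cite[App.\ C]{BP}. Let $p$ lie on a double circle of the new cores. Join $p$ to $\hb W$ by arcs $\beta_1,\beta_2$ in the two sheets that meet no other double points. This is possible because the double locus has codimension $n$ in the cores.

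Push $\beta_1\cup\beta_2$ off the cores. By Step 1, there is a triangle $\tau$ whose sides are $\beta_1$, $\beta_2$ and an arc in $\hb W$, and which lies in $Y$ away from $\beta_1\cup\beta_2$. Since $d\geq5$, it is generically embedded. It deformation retracts onto $\beta_1\cup\beta_2$, so there is no framing obstruction. After enlarging $\tau$ and the $\beta_i$ slightly, we obtain a neighborhood $\tau\times\R\times\R^{n-1}\times\R^{n-1}$ in which the sheets are
\[\beta_1\times\R\times\R^{n-1}\times0\qquad\text{and}\qquad\beta_2\times\R\times0\times\R^{n-1}.\]
Slide $\beta_1$ across $\tau$, keeping its end on $\hb W$, until it misses $\beta_2$. Damp this motion out in the other coordinates. This regular homotopy cuts the circle at $p$ and leads its two ends along $\beta_2$ to $\hb W$. No other intersections change.

\smallskip\noindent\emph{Step 3: removing arcs.}
Write $J=[0,1]$. A double arc of the new cores has a neighborhood $J\times D^n\times D^n$ in which the sheets are $J\times D^n\times0$ and $J\times0\times D^n$, and which meets no other core and no dual. Let $\alpha=J\times\{z\}$ be a parallel arc off the sheets. Let $W_\alpha$ be obtained from $W$ by replacing a thin neighborhood $J\times D^{2n}$ of $\alpha$ by $J\times W_{1,1}$, where $W_{1,1}=(S^n\times S^n)\setminus\operatorname{int}D^{2n}$.

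By Step 1, $\alpha$ is homotopic in $(Y,\hb Y)$ to a small trivial arc near the point of stabilization. Since $d\geq5$, it is ambient isotopic in $Y$ to that arc. For the trivial arc, the replacement is boundary connected sum with $J\times W_{1,1}\cong V_2$. We obtain a diffeomorphism $W_\alpha\cong W\natural V_2$ that is the identity near all cores. It is compatible, up to relative homotopy, with the collapse maps to $W$. By Lemma \ref{unique}, the structure map of $W\natural V_2$ factors through the collapse map.

The neighborhood of the double arc has become $J\times((D^n\times D^n)\#(S^n\times S^n))$. By the Norman trick, the second factor contains disjoint embedded discs with the same boundaries as $D^n\times0$ and $0\times D^n$. Replace the sheets by the products of $J$ with these discs. The new sheets collapse to maps homotopic to the old ones, so the cores still underlie immersed vertices. One double arc has disappeared, and no other intersections have changed.
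\end{proof}

\begin{proof}[Proof of Proposition \ref{middle}]
Give an immersed vertex a dual, and apply Lemmas \ref{disj} and \ref{duals}. This shows that $K\neq\emptyset$.

Let $X\subset K$ be a finite subcomplex with vertices $v_1,\dots,v_m$. Let $v_i'$ be a generic push-off of $v_i$ with an unused name, tubed to its own fresh $V_1$ along an arc that misses all other cores and duals. Form $v_i''$ from $v_i'$ in the same way. Now apply Lemma \ref{disj}, with the $v_i'$ as the old vertices and the $v_i''$ as the new ones.

For a simplex $\sigma$ of $X$, the cores in $\sigma\cup\sigma'$ are disjoint, and so are those in $\sigma'\cup\sigma''$. Both sets are simplices, by Lemma \ref{duals} applied in the complement of $\sigma$ and of $\sigma'$, respectively. So the inclusion of $X$ is homotopic to the map $v_i\mapsto v_i''$. By Lemma \ref{duals} again, the $v''_i$ span a single simplex.
\end{proof}

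\subsection{Proof of stable stability.}

\begin{lemma}\label{H}
The functor $F_n$ inverts every standard stabilization $H$.
\end{lemma}
\begin{proof}
By Lemma \ref{structures}(a), there are disjoint handles of type $R_1$ on $P\sqcup Q$ that join the boundary component where $H$ is supported to the one where $P$ is stabilized. We choose them away from both supports. Since $1<n$, Proposition \ref{low} applies to their reverses. By $(*)$, we may therefore replace $P\sqcup Q$ by $(P\sqcup Q)_S$, where both stabilizations take place at the same boundary component. Lemma \ref{unique} now supplies the maps required by Lemma \ref{ab}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Let $M$ be a handle of index $n$ on $Q$, with attaching set $a$, and let $M'$ be its mirror at the outgoing end. Enlarge the handle of $M$ in the normal direction and form its mirror at $Q$. Inside this mirror, choose parallel subhandles $U_i$ supported away from $M$.

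In $Q_S$, the set $a$ bounds a framed disc or half-disc $\delta$. It consists of a strip leading to some $U_i$ and a parallel copy of the core of $U_i$. So $(M'\circ M)_S$ is a cylinder with a trivial $n$-handle attached (type $R$), or with a trivial $n$-disc removed (type $L$). In both cases it is $(Q_S\times[0,1])\natural V_1$. One of $E$ and $F$ is the doubled cocore of $M$. The other is the union of $\delta$ and the core of $M$, which is parallel to the doubled core. Both are standard, by the definition of mirrors.

Thus $F_n$ inverts $M'\circ M$, by Lemma \ref{H}, Proposition \ref{middle} and $(*)$. The same argument applies to $M'$, which also has index $n$. By $2$-out-of-$6$, $F_n$ inverts $M$. Proposition \ref{cancel}(a) finishes the proof.
\end{proof}

\section{Stable homology and group completion.}\label{gc}

\subsection{Colimits over surgeries.}
Let $0\leq k\leq n$. An \emph{elementary surgery of index $k$} is a pair of $\Theta$-cobordisms $U:Z\leadsto\emptyset$ and $V:Z\leadsto Y$ of one of the following forms.
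\begin{itemize}
\item $U=S^{k-1}\times D_+^{d-k+1}$ and $Z=S^{k-1}\times D^{d-k}$ with $k\geq1$, and $V$ is a handle of type $R_k$ attached along $S^{k-1}\times\{*\}\subset\partial Z$.
\item $U=D^k\times D^{d-k}$ and $Z=D^k\times S^{d-k-1}$, and $V$ is a handle of type $L_k$ attached along $D^k\times\{*\}$.
\end{itemize}
So $U$ is a neighborhood of a sphere in the horizontal boundary, or of a neat disc, which we take as its core. Performing the surgery means replacing $U$ by $V$. The cobordism $U$ is a composite of handles of indices $d-k$ and $2n$, both greater than $n$, except that for $k=0$ it is an interior $d$-handle.

A \emph{surgery of index $k$} is a finite disjoint union of elementary ones. Let $I_k$ be a set that contains infinitely many representatives of each homotopy class of such surgeries.

For a set $I$ of surgeries, let $\PP(I)$ be the poset of functions $x:I\to\{0,*,1\}$ that are zero almost everywhere, ordered by $*<0$ and $*<1$. It is weakly contractible. The cobordisms $U_i$ and $V_i$ make
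\[x\longmapsto A_x=\coprod_{x_i=*}Z_i\ \sqcup\coprod_{x_i=1}Y_i\]
into a functor $\PP(I)\to\Cob$. For a functor $X$ defined on these cobordisms, put
\[\Sigma_IX(Q)=\colim_{x\in\PP(I)}X(Q\sqcup A_x).\]
The element $x=0$ gives a map $X\to\Sigma_IX$. By Lemma \ref{ab}(b), it is an ab-equivalence if $X$ inverts all $U_i$ and $V_i$.

\begin{prop}\label{improve}
For $0\leq k\leq n$, the map $\Sigma_{I_k}F_k(Q)\to\Sigma_{I_k}F_{k-1}(Q)$ is acyclic.
\end{prop}
\begin{proof}
It suffices to treat $\Sigma_{I_k}\N_k(Q)\to\Sigma_{I_k}\N_{k-1}(Q)$ when $\partial Q\neq\emptyset$. Fix a local system on the target and a finite set $J\subset I_k$.

Define $\N^+(x)\subset\N_{k-1}(Q\sqcup A_x)$ as follows. It contains all $k$-good elements. If $x_i\neq1$ for all $i\notin J$, it also contains those $W$ such that $V_i\circ W$ is $k$-good for each $i\notin J$ with $x_i=*$. By Lemma \ref{good}(a), this is a subdiagram. If $x$ is supported in $J$, then $\N^+(x)$ is all of $\N_{k-1}(Q\sqcup A_x)$. Every relative homology class is supported on some finite $J$. So it is enough to show that the homology of $\colim\N^+$ relative to $\Sigma_{I_k}\N_k(Q)$ vanishes.

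Fix $x|_J$. The relative chains vanish if $x_i=1$ for some $i\notin J$. Otherwise, put $S=\{i\notin J:x_i=*\}$. The relative chains are then the chains on the space $\F(S)$ of those elements of $\N^+(x)$ that are not $k$-good. Gluing on $U_i$ reflects goodness, so it maps $\F(S)$ to $\F(S\setminus i)$. Hence the colimit of the relative chains over $\PP(I_k\setminus J)$ computes the relative homology of
\[\colim_{S\neq\emptyset}\F(S)\longrightarrow\F(\emptyset).\]
We show that this map is an equivalence, using Lemma \ref{complex}.

Let $W\in\F(\emptyset)$. By Lemma \ref{good}(a), the simplices of $K(W)$ are the tuples of disjointly embedded surgeries, with distinct names, each of which on its own makes $W$ $k$-good. Take the cores given by Lemma \ref{good}(c). Their attaching maps are $(k-1)$-spheres in $\hb W$ and neat $k$-discs in $W$. Since $k\leq n$, these are generically embedded, disjoint from each other, and disjoint from any finitely many given cores. The normal bundles of the spheres are stably trivial, because the spheres are nullhomotopic in $B^\partial$, and hence they are trivial for dimension reasons.

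Let $U$ be a tubular neighborhood of these spheres and discs, and let $V$ be given by Lemma \ref{structures}(a). Gluing $U$ back on to the surgered manifold, along $Z$, gives $W$ with the chosen cores attached, up to homotopy. This pair is $k$-good, so the surgered manifold is $k$-good by Lemma \ref{good}(a). With an unused name, this vertex cones off any given finite subcomplex of $K(W)$ or of a link.
\end{proof}

\subsection{Descending induction.}
For $-1\leq k\leq n$, put
\[X_k=\Sigma_{I_{k+1}\sqcup\dots\sqcup I_n}F_k.\]
Thus $X_n=F_n$, and $X_{-1}$ is a functor on all of $\Cob$.

\begin{prop}\label{induction}
The maps $X_n\to X_{n-1}\to\dots\to X_{-1}$ are objectwise ab-equivalences, and $X_{-1}$ inverts every cobordism.
\end{prop}
\begin{proof}
We first show that if $X\in\{X_0,X_{-1}\}$ inverts all handles, then it inverts all interior handles on which it is defined. For $X_0$, these are the interior handles of positive index.

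An interior $j$-handle with $1\leq j\leq2n$ commutes with a handle of type $L_0$ attached next to its attaching sphere. Once that handle is attached, it splits into handles, so it is inverted. For $j=d$, choose a disc $D=D^{2n}$ with a handle $D\leadsto\emptyset$ of type $L_{2n}$. Since the two commute, it suffices to treat the interior $d$-handle $D\sqcup S^{2n}\leadsto D$. Because $B$ is connected, there is an interior $2n$-handle $D'\leadsto D\sqcup S^{2n}$, and it is cancelled by the $d$-handle. The case $j=0$ is the same argument in reverse.

We now prove by descending induction that $X_k$ inverts all handles of index at least $k$. For $k=n$ this is Theorem \ref{stability}. Suppose that it holds for some $k\geq0$. Then $X_k$ inverts all $U_i$ and $V_i$ with $i\in I_k$; for $k=0$ this uses the previous paragraph. So the first map in
\[X_k\longrightarrow\Sigma_{I_k}X_k\longrightarrow X_{k-1}\]
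is an ab-equivalence. The second is a colimit of the maps in Proposition \ref{improve}, so it is one too. Hence $X_{k-1}$ inverts all handles of index at least $k$. If $k\geq1$, it also inverts those of index $k-1$, by Proposition \ref{cancel}(b). In the end $X_{-1}$ inverts all handles, and therefore all cobordisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $G(Q)=\colim_g\Omega_{[\emptyset,P_g\sqcup Q]}B\Cob$ and $I=I_0\sqcup\dots\sqcup I_n$. The functor $G$ sends all cobordisms to equivalences, so $G\simeq\Sigma_IG$. The canonical map $F_{-1}\to G$ therefore extends to a map $X_{-1}\to G$.

Both functors have contractible colimit over $\Cob$. Indeed, by duality each functor $Q\mapsto\N(P_g\sqcup Q\sqcup A_x)$ is corepresentable, and $X_{-1}$ is a colimit of these over a weakly contractible category. The colimit of $Q\mapsto\Omega_{[\emptyset,P_g\sqcup Q]}B\Cob$ is a fiber of the self-map $P_g\sqcup-$ of $B\Cob$. That map is an equivalence, since $P_g$ has a dual.

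By Proposition \ref{induction} and Lemma \ref{ab}(c), both maps in
\[F_n(\emptyset)\longrightarrow X_{-1}(\emptyset)\longrightarrow G(\emptyset)\]
are ab-equivalences. Their composite is the map in the theorem. Its target is a loop space, so every local system on it is abelian.
\end{proof}

\section{General tangential structures.}\label{tang}

Let $N$ be as in Theorem \ref{A}, and put $P=\vb N$. Let $\Theta$ be any map of pairs to $(\BO(2n+1),\BO(2n))$, and let $\ell$ be a $\Theta$-structure on $N$. Choose a Moore--Postnikov $n$-factorization $\ell=u\circ\ell'$ through $(B',B'^\partial)$, and put $\Theta'=\Theta\circ u$. Let $G$ be the monoid of self-equivalences of $(B',B'^\partial)$ over $(B,B^\partial)$ and under $(P,\partial P)$. Let $\mathcal M^\Theta(N_\infty)_\ell$ be the component of $(N,\ell)$ in $\colim_g\N^\Theta(P_g)$. As in \cite[\S7]{LF}, we identify $\Omega^\infty\MT\Theta'$ with $\Omega_{[\emptyset,P]}B\Cob_{\Theta'}$, on which $G$ acts.

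\begin{mainstar}
For $n\geq2$, the map $\mathcal M^\Theta(N_\infty)_\ell\to(\Omega^\infty\MT\Theta')_{hG}$ is acyclic onto the path component that it hits.
\end{mainstar}
\begin{proof}
We argue as in \cite[\S9]{GRWII} and \cite[\S7]{LF}. Since $n\geq2$, the map $\ell'$ is an isomorphism on $\pi_0$ and $\pi_1$ of both terms of the pair. So $\Theta'$ and $P$ satisfy the hypotheses of Theorem \ref{B}. By Lemma \ref{unique}, we can pull back the structures on all stabilizations from $P$. Then $G$ acts on the sequence $\N_n^{\Theta'}(P_g)$, and the map in Theorem \ref{B} is equivariant. It stays acyclic on homotopy orbits.

Every lifting problem of a strongly $n$-connected map against $u$ has a contractible space of solutions. To see this, apply obstruction theory first to the subspaces, and then relative to the pushout. Hence, for $W\in\N^\Theta(P_g)$, the space of strongly $n$-connected lifts to $(B',B'^\partial)$ under $P_g$ is either empty or a $G$-torsor. So
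\[\N_n^{\Theta'}(P_g)_{hG}\longrightarrow\N^\Theta(P_g)\]
is an equivalence onto a union of components. These include the component of $N\natural V_g$. Passing to the colimit over $g$ defines the map in the statement and proves the claim.
\end{proof}

Theorem \ref{A} is the case $\Theta=\mathrm{id}$.

\section{Some counterexamples.}\label{ex}

We write $\tau_{>n}$ for the $n$-connected cover.

\begin{proof}[Proof of Theorem \ref{C}(i)]
The manifold $N$ is parallelizable. Its Moore--Postnikov factorization is given by
\[B^\partial=\tau_{>n}\BO(2n),\qquad B=\Sigma\times\tau_{>n}\BO(2n+1).\]
The maps $\partial^{hv}N\to B^\partial$ and $\vb N\cup_{\partial^{hv}N}B^\partial\to B$ are $n$-connected, because $2n-2\geq n$. So $G_N$ is contractible by obstruction theory.

Let $x$ generate $H^2(\Sigma;\Q)$, and let $L_n$ be the Hirzebruch class. The class $xL_n\in H^{4n+2}(B,B^\partial;\Q)$ is non-zero, since $p_n$ occurs in $L_n$ with non-zero coefficient. By the Thom isomorphism, it gives a non-zero class $\kappa$ in degree $2n+1$ on each component of $\Omega^\infty\MT\Theta_N$. We show that $\kappa$ vanishes on $\BDiff_{\vb}(N_\infty)$.

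Rational homology is generated by stably framed manifolds. So let $X$ be a closed stably framed $(2n+1)$-manifold that maps to $\BDiff_{\vb}(N\natural V_g)$. Glue $X\times N$ to the vertical boundary of the associated bundle, and call the result $T$. It comes with a map $(T,\partial T)\to(\Sigma,*)$, and $\langle\kappa,[X]\rangle=\langle xL_n,[T,\partial T]\rangle$. Extend this map to the double $DT$ by making it constant on the second half. Then
\[\langle\kappa,[X]\rangle=\langle xL_n,[DT]\rangle.\]

Let $\xi$ be a flat $\mathrm{SL}_2(\R)$-bundle on $\Sigma$ with non-zero Euler number. By Atiyah's twisted signature theorem \cite{At}, and because $x^2=0$, the signature of $H^{2n+1}(DT;\xi)$ is a non-zero constant times $\langle xL_n,[DT]\rangle$. But $DT\to X$ is a bundle of closed oriented manifolds of odd dimension, and twisted signatures of such total spaces vanish \cite{Mey}. Indeed, the signature can be computed on the $E_2$-page of the Serre spectral sequence, where the classes of fiber degree greater than $n$ form a Lagrangian.
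\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
The classification in question asserts that triads with the same vertical boundary are stably diffeomorphic if they have equal relative Euler characteristics, the same stable normal $n$-type, and bordant normal smoothings.

Let $N=S^1\times D^{2n}$, with $\hb N$ a disc. Let $\alpha_0$ and $\alpha_1$ be neat arcs with ends on $\hb N$, where $\alpha_0$ is trivial and $\alpha_1$ generates $\pi_1N=\langle t\rangle$. Put $N_i=N_{\alpha_i}$, as in Step 3 of Lemma \ref{disj}. Both horizontal boundaries are $D^{2n}\#2(S^n\times S^n)$, and the relative Euler characteristics agree. The universal cover of $N_i$ is $(n-1)$-connected, and $\pi_nN_i$ is a free $\Z[t^{\pm1}]$-module on two classes $a,b$. The image of $\pi_n\hb N_i$ is the subgroup spanned by $a,b,t^ia,t^ib$.

Each $N_i$ is stably framed bordant to $N$, relative to $\vb N$ and over $(S^1,*)$. The bordism is given by the product of an interval with the trace of a trivial surgery. The resulting maps
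\[(N_i,\hb N_i)\to(S^1\times\tau_{>n}\BO,\ \tau_{>n}\BO)\]
are strongly $n$-connected, because $a$ and $b$ come from the boundary. So they are bordant normal smoothings of the same type. However, after $g$ stabilizations the image of $\pi_n$ of the horizontal boundary has rank $g+2$ for $N_0$ and rank $g+4$ for $N_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(iii)]
Take $(B,B^\partial)=(\mathrm{BSO}(3),\mathrm{BSO}(2))$ and $P=D^2$. Let $W$ be the exterior of a knot, with $P\subset\partial W$. The knot group is normally generated by a meridian, and $\pi_2B^\partial\to\pi_2B$ is onto. So $(W,\hb W)\to(B,B^\partial)$ is strongly $1$-connected.

Here $\MT\Theta\simeq\Sigma^\infty_+\mathrm{BSO}(3)$ by \cite[Prop.\ 3.1]{GMTW}. Its group $\pi_0\cong\Z$ is detected by the Euler characteristic, since this is non-zero on the ball. So the exteriors of the unknot and of the trefoil have the same image. After any number of stabilizations, the first has free fundamental group and the second does not. The map in Theorem \ref{B} is therefore not injective on path components.
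\end{proof}

\end{document}
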